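\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Adversarial Gowers games beyond the Borel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\compl}{{\sim\!}}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\om}{\omega}
\newcommand{\con}{{}^\frown}
\newcommand{\tom}{\emptyset}
\newcommand{\del}{\;\big|\;}
\newcommand{\go}{\mathfrak}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\bb}{\mathrm{bb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

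\begin{abstract}
We prove in ZFC that the dichotomy for adversarial Gowers games, due to C. Rosendal for $G_{\delta\sigma}$ sets and to N. de Rancourt for Borel sets, holds for a pointclass strictly larger than the Borel sets. We also characterise the sets that satisfy the dichotomy, and show that for classes of projective sets it follows from determinacy in Solovay's model but not in $L$.
\end{abstract}

\maketitle

\section{Introduction}
The dichotomy for adversarial Gowers games is a common extension of W. T. Gowers' Ramsey theorem for block sequences \cite{gowers} and of the determinacy of games on the integers. Our aim is to enlarge the class of sets for which it is a theorem of ZFC, and then to find out what governs it for arbitrary sets.

Let $E$ be a vector space with a basis $(e_n)$ over a countable field $\go F$, and let $X\subseteq E$ be a block subspace. In the adversarial games below $X$, players I and II take turns choosing non-zero vectors $z_0,z_1,\ldots$, each from a subspace of $X$ that the other player has just named. In the game $A_X$, player I may name any block subspace, whereas II may only name tail subspaces. In $B_X$ these rights are exchanged. A set $\A\subseteq E^\infty$ is {\em adversarially Ramsey} if every block subspace contains some $X$ such that
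\begin{equation}\label{dich}\tag{$*$}
\begin{split}
&\text{either II has a strategy in $A_X$ to play in $\compl\,\A$,}\\
&\text{or I has a strategy in $B_X$ to play in $\A$.}
\end{split}
\end{equation}
So one of the players wins the game whose rules are against him.

C. Rosendal proved that open and closed sets are adversarially Ramsey \cite{exact}, and later that $G_{\delta\sigma}$ and $F_{\sigma\delta}$ sets are \cite{adv}. N. de Rancourt \cite{rancourt}, using the determinacy of games on the reals, extended this to all Borel sets and, given a measurable cardinal, to analytic sets. In the other direction, suppose that $\go F$ is infinite and that a class $\bf\Gamma$ is closed under continuous preimages. As observed in \cite{adv}, if all $\bf\Gamma$ sets are adversarially Ramsey, then all $\bf\Gamma$ games on $\N$ are determined, because the players choose the first non-zero coefficients of their vectors freely. Since analytic determinacy requires sharps \cite{harrington}, the Borel sets have been regarded as the limit of what ZFC can prove \cite[\S1]{rancourt}.

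Our main result shows that one can go further. The closure properties are the point here, as a single non-Borel set satisfying \eqref{dich} is easy to produce.

\begin{thm}\label{main}
There is a class $\bf\Gamma$ of subsets of Polish spaces, containing the Borel sets and closed under Borel preimages, countable unions and countable intersections, such that
\begin{enumerate}
\item $\bf\Gamma$ contains at least $2^{\aleph_1}$ non-Borel subsets of $E^\infty$, and
\item every $\bf\Gamma$ subset of $E^\infty$ is adversarially Ramsey.
\end{enumerate}
\end{thm}

In particular, ZFC proves the determinacy of a pointclass larger than the Borel sets, a fact for which we know of no earlier source. The new sets are defined from a stationary, co-stationary subset of $\om_1$. If $V=L$, some of them are ${\bf\Delta}^1_2$.

Theorem \ref{main} rests on a general sufficient condition. Given an uncountable cardinal $\lambda$, a {\em $\lambda$-expression} is a well-founded term $\phi$ built from Borel sets by unions $\bigvee_{\alpha<\lambda}$ and intersections $\bigwedge_{\alpha<\lambda}$. For countable $a\subseteq\lambda$, let $|\phi|_a$ be the Borel set obtained when all indices range over $a$ only. We say that $\A$ is {\em oscillating} if, for some $\lambda$ and $\phi$, both of the sets
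$$
\{a\del |\phi|_a\subseteq\A\}\quad\text{and}\quad\{a\del \A\subseteq|\phi|_a\}
$$
are stationary in $[\lambda]^{\aleph_0}$.

\begin{thm}\label{osc}
Every oscillating subset of $E^\infty$ is adversarially Ramsey.
\end{thm}

Neither half of the hypothesis can be omitted, since every set is a union of singletons and an intersection of complements of singletons. The sets $|\phi|_a$ are countable approximations in the sense of D. Kueker \cite{kueker}, and the device of making an uncountable code Borel by a collapse is familiar from the work of J. Stern \cite{stern}.

One would of course like to know exactly which sets satisfy \eqref{dich}. Let $C_Y$ be the game below $Y$ in which {\em both} players name only tail subspaces. This is an ordinary game on a countable set, with I playing for $\A$ and II for $\compl\,\A$.

\begin{thm}\label{criterion}
For an arbitrary set $\A\subseteq E^\infty$ and a block subspace $W$, the following are equivalent.
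\begin{enumerate}
\item Some $X\subseteq W$ satisfies \eqref{dich}.
\item For some $X\subseteq W$, a universally Baire function assigns to each block subspace $Y\subseteq X$ a winning strategy for one of the players in $C_Y$.
\end{enumerate}
\end{thm}

The best conceivable statement would be that the regularity assumption in (2) is superfluous, so that every determined pointclass consists of adversarially Ramsey sets. For classes of projective sets this turns out to be independent of ZFC, granted the consistency of an inaccessible cardinal.

\begin{thm}\label{solovay}
The following holds after forcing with $\Col(\om,{<}\kappa)$, where $\kappa$ is inaccessible. Let $\bf\Gamma$ be a class closed under continuous preimages whose members are definable from countable sequences of ordinals. If all $\bf\Gamma$ games on $\N$ are determined, then all $\bf\Gamma$ subsets of $E^\infty$ are adversarially Ramsey.
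\end{thm}

On the negative side, the dichotomy does not even follow from the conjunction of the two principles that it extends. Sets satisfying the exact form of Gowers' theorem are called {\em strategically Ramsey}; see Section \ref{games}.

\begin{thm}\label{counter}
Assume CH and $|\go F|>2$. There is a class $\bf\Gamma$, with the closure properties of Theorem \ref{main}, such that all $\bf\Gamma$ games on $\N$ are determined and all $\bf\Gamma$ subsets of $E^\infty$ and their complements are strategically Ramsey, while some $\A\in\bf\Gamma$ satisfies \eqref{dich} for no $X$. If $V=L$, one can take ${\bf\Gamma}\subseteq{\bf\Delta}^1_2$.
\end{thm}

We have not been able to settle the following.

\begin{prob}
Let $\go F$ be infinite. Can the class in Theorem \ref{main} be closed under complementation as well? Can CH be removed from Theorem \ref{counter}?
\end{prob}

\section{Notation}
We take the underlying set of $\go F$ to be a subset of $\N$, so that $E$ is coded by a real. The {\em support} $\supp z$ of a vector is the set of indices of its non-zero coordinates. A {\em block sequence} is a sequence of non-zero vectors with $\max\supp z_i<\min\supp z_{i+1}$, and a {\em block subspace} is the span $[{\bf y}]$ of an infinite block sequence $\bf y$. The letters $W,X,Y,Z$ are reserved for block subspaces. The space $E^\infty$ carries the product of the discrete topologies, $\bb(X)$ is its closed subset of block sequences in $X$, and $\bb=\bb(E)$.

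The {\em tail subspace} $X[n]$ consists of $0$ and the $z\in X$ with $n<\min\supp z$. We write $Y\subseteq^*X$ if some tail of $Y$ is contained in $X$. Whenever $X_0\supseteq^*X_1\supseteq^*\ldots$, a block sequence with $k$th term in $X_0\cap\ldots\cap X_k$ spans some $Y\subseteq X_0$ with $Y\subseteq^*X_k$ for all $k$. The set of infinite branches of a tree $T$ is denoted by $[T]$, and $\sqsubseteq$ is the initial segment relation.

By ZFC$^*$ we mean a finite fragment of ZFC large enough for the argument at hand, including the parts of it carried out in generic extensions. We shall use Mostowski's theorem that ${\bf\Pi}^1_1$ statements are absolute for transitive models of ZFC$^*$. For this and other standard facts of set theory, see \cite{jech}.

\section{Adversarial games}\label{games}
\subsection*{The games $A_X$, $B_X$ and $C_X$}
These are played in rounds $i=0,1,2,\ldots$. The even rounds {\em belong} to I and the odd rounds to II. In round $i$, the player to whom it does not belong names a block subspace $Z_i\subseteq X$, after which the other player chooses a non-zero $z_i\in Z_i$:
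$$
\begin{array}{cccccccc}
{\bf I}& & &z_0,\,Z_1& &z_2,\,Z_3& &\ldots\\
{\bf II}& &Z_0& &z_1,\,Z_2& &z_3,\,Z_4&\ldots
\end{array}
$$
The outcome is $(z_i)$. Player II in $A_X$, player I in $B_X$ and both players in $C_X$ must name tail subspaces $X[n]$, which they do by playing the integer $n$.

We use $P$ as a variable for the players. The {\em hard game of $P$ below $X$} is $B_X$ if $P={\rm I}$ and $A_X$ if $P={\rm II}$. We also set $\A^{\rm I}=\A$ and $\A^{\rm II}=\compl\,\A$. Thus \eqref{dich} says that some $P$ has a strategy in his hard game below $X$ to play in $\A^P$.

\begin{thm}[de Rancourt {\cite[Theorem 2.4]{rancourt}}]\label{borel}
Borel subsets of $E^\infty$ are adversarially Ramsey.
\end{thm}

\subsection*{The games $G_X$ and $F_X$}
Here all rounds belong to II. Player I names arbitrary block subspaces of $X$ in $G_X$, and tail subspaces in $F_X$. A set $\B\subseteq E^\infty$ is {\em strategically Ramsey} if, for every $W$ and finite sequence $s$, there is $X\subseteq W$ such that either II has a strategy in $G_X$ to produce $\bf y$ with $s\con{\bf y}\in\B$, or I has a strategy in $F_X$ to produce $\bf y$ with $s\con{\bf y}\notin\B$. Requiring II to play a block sequence, as in \cite{exact}, changes neither alternative, since one can always pass to tails of the subspaces named by I.

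\begin{thm}[Rosendal \cite{exact}]\label{exact}
Analytic subsets of $E^\infty$ are strategically Ramsey.
\end{thm}

\section{Quasistrategies}
Following \cite{adv}, we replace strategies by countable objects.

\begin{defi}
An {\em $X$-rule for $P$} is a non-empty tree $T$ of finite sequences of non-zero vectors such that, for all $s\in T$,
\begin{enumerate}
\item[(i)] if round $|s|$ belongs to $P$, every $Z\subseteq X$ contains some $z$ with $s\con z\in T$,
\item[(ii)] otherwise, there is $n$ such that $s\con z\in T$ for all non-zero $z\in X[n]$.
\end{enumerate}
A {\em Gowers $X$-rule} is such a tree in which the conclusion of {\rm (i)} is required at every node.
\end{defi}

An $X$-rule of either kind is also a $Y$-rule for each $Y\subseteq^*X$. The next lemma is essentially in \cite{adv}.

\begin{lemme}\label{rule}
Player $P$ has a strategy in his hard game below $X$ to play in $\B$ if and only if there is an $X$-rule $T$ for $P$ with $[T]\subseteq\B$. The same holds for II in $G_X$ and Gowers $X$-rules.
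\end{lemme}

\begin{proof}
Given a rule, the player can keep the sequence of vectors inside it. Conversely, given a strategy, we build $T$ together with partial runs $\rho_s$, $s\in T$, that follow the strategy and have $s$ as their sequence of vectors. If round $|s|$ belongs to the player, put $s\con z\in T$ whenever the strategy answers $\rho_s\con Z$ by $z$ for some $Z$, and fix one such $Z$ to define $\rho_{s\con z}$. Otherwise, the strategy names some $X[n]$ after $\rho_s$, and we admit all non-zero $z\in X[n]$. Along a branch of $T$, the $\rho_s$ increase to a run following the strategy, so the branch lies in $\B$.
\end{proof}

\section{Proof of the main theorem}
We first show that the same player wins for almost all approximations of a given expression.

\begin{lemme}\label{club}
Let $\phi$ be a $\lambda$-expression in $E^\infty$ and let $W$ be given. There are a player $P$ and a club $\mathcal C\subseteq[\lambda]^{\aleph_0}$ such that, for every $a\in\mathcal C$, there are $X\subseteq W$ and an $X$-rule $T$ for $P$ with $[T]\subseteq(|\phi|_a)^P$.
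\end{lemme}

\begin{proof}
View $\phi$ as a well-founded tree of finite sequences from $\lambda$, with inner nodes labelled by $\bigvee$ or $\bigwedge$ and leaves labelled by Borel codes. The forcing $\Col(\om,\lambda)$ adds a surjection $h\colon\N\to\lambda$. Replacing each $\bigvee_{\alpha<\lambda}\psi_\alpha$ in $\phi$ by $\bigvee_n\psi_{h(n)}$, and likewise for intersections, we obtain a Borel code $\phi^h$ in the extension. By Theorem \ref{borel} and Lemma \ref{rule}, applied there, we find a player $P$ and a condition $q$ forcing that
\begin{equation}\label{forced}
\begin{split}
&\text{there are $X\subseteq W$ and an $X$-rule $T$ for $P$ with $[T]\subseteq\B^P$,}\\
&\text{where $\B$ is the set coded by $\phi^h$.}
\end{split}
\end{equation}

By reflection, choose $\theta$ such that $V_\theta$ contains $E,W,\lambda,\phi,q$ and satisfies both ZFC$^*$ and the statement that $q$ forces \eqref{forced}. The sets $a=M\cap\lambda$, for countable $M\prec V_\theta$ containing these parameters, include a club. Fix such an $M$ and let $\pi\colon M\to\overline M$ be the transitive collapse. Then $\pi$ fixes $E$, $W$ and all Borel codes in $M$. So $\pi(\phi)$ is obtained from $\phi$ by restricting the indices to $a$ and renumbering them.

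Let $h$ be $\Col(\om,\pi(\lambda))$-generic over $\overline M$ and extend $\pi(q)$. Then $\pi(\phi)^h$ is a Borel code for $|\phi|_a$, and $\overline M[h]$ contains witnesses $X$ and $T$ to \eqref{forced} for this code. Being such witnesses is a ${\bf\Pi}^1_1$ property of $X$, $T$, $W$ and the code, since it only involves universal quantification over subspaces and branches. Hence it holds in the universe.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
Let $\phi$ witness that $\A$ is oscillating. Given $W$, take $P$ and $\mathcal C$ from Lemma \ref{club}. By stationarity, we can choose $a\in\mathcal C$ with $|\phi|_a\subseteq\A$ if $P={\rm I}$, and with $\A\subseteq|\phi|_a$ if $P={\rm II}$. In both cases $(|\phi|_a)^P\subseteq\A^P$, so the corresponding $X$ satisfies \eqref{dich} by Lemma \ref{rule}.
\end{proof}

To obtain a class with good closure properties, we fix the two stationary sets in advance.

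\begin{defi}
Let $S\subseteq\om_1$ be stationary and co-stationary. A subset $\A$ of a Polish space belongs to ${\bf\Gamma}_S$ if there is an $\om_1$-expression $\phi$ such that, for club many $\xi<\om_1$,
$$
|\phi|_\xi\subseteq\A\ \text{ if }\xi\in S,\qquad \A\subseteq|\phi|_\xi\ \text{ if }\xi\notin S.
$$
\end{defi}

\begin{lemme}\label{closure}
The class ${\bf\Gamma}_S$ consists of oscillating sets, contains the Borel sets, and is closed under Borel preimages, countable unions and countable intersections.
\end{lemme}

\begin{proof}
The infinite countable ordinals form a club in $[\om_1]^{\aleph_0}$, which gives the first statement, and a Borel set is its own expression. For a Borel preimage, replace each leaf by its preimage. A countable union $\bigvee_n\phi_n$ can be written as a union of length $\om_1$ by repeating $\phi_0$ at all infinite indices, and then $|\bigvee_n\phi_n|_\xi=\bigcup_n|\phi_n|_\xi$ for $\xi\geqslant\om$. It remains to intersect countably many clubs. Intersections are treated in the same way.
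\end{proof}

We now construct the non-Borel sets. Let $\mathcal X$ be the compact space of structures $x=(\N,\prec,Q)$, where $\prec$ is a linear order and $Q\subseteq\N$. For $n\in\N$ and $\alpha<\om_1$, let $R_{n,\alpha}$ be the Borel set of $x$ in which the predecessors of $n$ have order type $\alpha$. If $x\in R_{n,\alpha}$, set $x(\alpha)=1$ when $n\in Q$ and $x(\alpha)=0$ when $n\notin Q$. If there is no such $n$, set $x(\alpha)=2$.

Let $g$ be the characteristic function of $S$. As $x$ is countable, there is a least ordinal $\delta(x)<\om_1$ at which $x(\cdot)$ and $g$ differ. Define
$$
\A_S=\{x\in\mathcal X\del\delta(x)\in S\}.
$$

\begin{lemme}\label{example}
The set $\A_S$ belongs to ${\bf\Gamma}_S$ and is not Borel.
\end{lemme}

\begin{proof}
Consider the Borel sets
\begin{align*}
D_\alpha&=\{x\del \delta(x)=\alpha\ \&\ \alpha\in S\},\\
U_{n,\alpha}&=\{x\del x(\alpha)=g(\alpha)\ \&\ \exists m\prec n\;\; x\in R_{m,\alpha}\},\\
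O_{n,m,\alpha}&=\{x\del n\notin Q\ \&\ (m\prec n\Rightarrow x\in R_{m,\alpha})\},
\end{align*}
and, with countable operations written as in Lemma \ref{closure}, the expression
$$
\phi=\bigvee_{\alpha}D_\alpha\;\vee\;\bigvee_n\Big(\bigwedge_\alpha U_{n,\alpha}\;\wedge\;\bigwedge_m\bigvee_\alpha O_{n,m,\alpha}\Big).
$$
Let $\om\leqslant\xi<\om_1$. When $\alpha$ ranges over $\xi$, the term in parentheses says that $\delta(x)\geqslant\xi$, that $n\notin Q$, and that the predecessors of $n$ have order type exactly $\xi$. Therefore
$$
|\phi|_\xi=\{x\del\delta(x)\in S\cap\xi\}\cup\{x\del\delta(x)\geqslant\xi\ \&\ x(\xi)=0\}.
$$
If $\xi\in S$, every $x$ in the second set has $\delta(x)=\xi$, so $|\phi|_\xi\subseteq\A_S$. If $\xi\notin S$ and $x\in\A_S$, then either $\delta(x)<\xi$, or else $\delta(x)>\xi$ and $x(\xi)=g(\xi)=0$. So $\A_S\subseteq|\phi|_\xi$. This shows that $\A_S\in{\bf\Gamma}_S$.

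Suppose that $\A_S$ is Borel. As it is invariant under isomorphism, L\'opez-Escobar's theorem \cite[16.8]{kechris} gives a sentence $\psi$ of $\mathcal L_{\om_1\om}$ whose models in $\mathcal X$ are exactly the members of $\A_S$. For infinite $\xi<\om_1$, a copy $x$ of $(\xi,<,S\cap\xi)$ has $\delta(x)=\xi$, whence
$$
(\xi,<,S\cap\xi)\models\psi\quad\Longleftrightarrow\quad\xi\in S.
$$
But for club many $\xi$, this structure is an elementary substructure of $(\om_1,<,S)$ with respect to a countable fragment containing $\psi$. So either $S$ or its complement contains a club, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let ${\bf\Gamma}={\bf\Gamma}_S$. Lemma \ref{closure} and Theorem \ref{osc} give the closure properties and (2). There are $2^{\aleph_1}$ sets $S'$ that differ from $S$ only at infinite successor ordinals, and ${\bf\Gamma}_{S'}={\bf\Gamma}_S$ for each of them. The non-Borel sets $\A_{S'}$ are distinct: if $S'$ and $S''$ first differ at $\xi$, a copy of $(\xi,<,S'\cap\xi)$ lies in just one of $\A_{S'}$ and $\A_{S''}$. A Borel isomorphism between $\mathcal X$ and $E^\infty$ now yields (1).
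\end{proof}

If $V=L$, we may let $S$ be the set of $\xi$ such that $0$ belongs to the $\xi$th term of the canonical $\diamondsuit$-sequence. Then $S$, and hence $\A_S$, is $\Delta_1$ over the hereditarily countable sets, so $\A_S$ is ${\bf\Delta}^1_2$.

\section{From asymptotic to adversarial strategies}
Fix $\A\subseteq E^\infty$. A strategy in $C_Y$ can be given as a function $\sigma$ from finite sequences of integers and vectors to integers and vectors. We say that $(P,\sigma)$ {\em solves} ${\bf y}\in\bb$ if $\sigma$ is a strategy for $P$ in $C_{[{\bf y}]}$ to play in $\A^P$. We code such pairs as elements of $2^\N$, using the graph of $\sigma$. Condition (2) of Theorem \ref{criterion} then means that there is $F\colon\bb(X)\to2^\N$ such that $F({\bf y})$ always solves $\bf y$ and each set $\{{\bf y}\del F({\bf y})(j)=1\}$ is universally Baire.

We shall play against a generic block sequence. Generic filters of block subspaces were studied by I. Smythe \cite{smythe}, and the rank argument below goes back to J. Baumgartner and P. Dordal \cite{bd}.

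Let $M$ be a transitive model of ZFC$^*$ containing $E$ and $W$. Let $\PP\in M$ be the set of block subspaces of $W$ in $M$, ordered by $\subseteq^*$, and assume that $M$ contains only countably many subsets of $\PP$. Fix a filter $G\subseteq\PP$ generic over $M$. As $\PP$ is $\sigma$-closed in $M$, the model $M[G]$ has no new subsets of $E$. The filter $G$ is closed under taking tails, and any two of its members contain a third. Since $G$ is countable, we can also fix $X\subseteq W$ with $X\subseteq^*Y$ for all $Y\in G$.

In $M[G]$, let $\HH$ consist of the pairs $(s,h)$, where the {\em stem} $s$ is a finite block sequence in $W$, and $h$ assigns to each finite block sequence $t$ in $W$ a member of $G$ whose vectors are supported after $t$. Set $(t,k)\leqslant(s,h)$ if
$$
s\sqsubseteq t,\qquad k(u)\subseteq h(u)\text{ for all }u,\qquad t_i\in h(t\res i)\text{ for }|s|\leqslant i<|t|.
$$
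Two conditions with the same stem have a common extension with that stem. If $K$ is generic for $\HH$, or for a product $\HH\times\SSS$, the union of its stems is a sequence ${\bf y}_K\in\bb(W)$.

\begin{lemme}\label{rank}
Let $\SSS\in M[G]$ be a poset and let $D\in M[G]$ be dense open in $\HH\times\SSS$. For every $Z\subseteq X$, every condition has an extension in $D$ whose new stem vectors all lie in $Z$.
\end{lemme}

\begin{proof}
Call a set of non-zero vectors {\em positive} if it meets every member of $G$. A positive set $U\in M[G]$ meets every block subspace of $X$. Indeed, $U\in M$, so by genericity some $Y\in G$ is either disjoint from $U$ or such that, in $M$, all of its block subspaces meet $U$. The former is excluded, and the latter is ${\bf\Pi}^1_1$ and therefore true. Now use that $X\subseteq^*Y$.

Let $((s,h),p)$ be the given condition. The set $D'$ of first coordinates of those members of $D$ whose second coordinate extends $p$ is dense open in $\HH$. Working in $M[G]$, give a stem rank $0$ if it is the stem of a member of $D'$, and rank at most $\alpha$ if the set of $z$ such that $t\con z$ has rank less than $\alpha$ is positive, where $t$ is the stem in question.

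Every stem receives a rank. For if $t$ has none, there is $k(t)\in G$, supported after $t$, such that $t\con z$ has no rank for any non-zero $z\in k(t)$. Define $k$ arbitrarily on the ranked stems. If some $t$ had no rank, all extensions of $(t,k)$ would have unranked stems, contradicting the density of $D'$.

Now start from $s$. As long as the current stem $t$ has positive rank, some tail of $Z$ lies in $h(t)$ and, by the first paragraph, contains a vector $z$ for which $t\con z$ has smaller rank. We thus reach $(t,h)\leqslant(s,h)$ with $t$ of rank $0$. This condition has an extension in $D'$ with the same stem.
\end{proof}

\begin{prop}\label{transfer}
Suppose that $M[G]$ contains only countably many subsets of $\HH\times\SSS$. Let $r\in\HH\times\SSS$, a name $\dot\sigma\in M[G]$ and a player $P$ be such that $(P,\dot\sigma_K)$ solves ${\bf y}_K$ for every filter $K\ni r$ generic over $M[G]$. Then $P$ has a strategy in his hard game below $X$ to play in $\A^P$.
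\end{prop}

\begin{proof}
List the dense open sets in $M[G]$ as $D_0,D_1,\ldots$. During the game, $P$ builds conditions $r=r_0\geqslant r_1\geqslant\ldots$ and sequences $\rho_i=(n_0,z_0,\ldots,n_{i-1},z_{i-1})$, where the $z_j$ are the vectors actually played. He ensures that, for every generic $K\ni r_i$, the sequence $\rho_i$ is a legal position of $C_{[{\bf y}_K]}$ following $\dot\sigma_K$.

Suppose that round $i$ belongs to $P$ and that his opponent names $Z\subseteq X$. Let $n_i$ bound the supports of the stem of $r_i$. By Lemma \ref{rank}, adding only vectors of $Z$ to the stem, extend $r_i$ to a member of $D_i$ that forces a value $z_i$ for $\dot\sigma(\rho_i\con n_i)$. Extend further in the same way to some $r_{i+1}$ whose last stem vector is supported after $z_i$. For any generic $K\ni r_{i+1}$, the move $z_i$ is a non-zero vector of $[{\bf y}_K][n_i]$. Comparing supports, it is a linear combination of the vectors just added. So $z_i\in Z$, and $P$ plays it.

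Suppose instead that round $i$ belongs to the opponent. Choose $((s,h),p)\leqslant r_i$ in $D_i$ forcing a value $n_i$ for $\dot\sigma(\rho_i)$. Then $P$ names a tail $X[m]\subseteq h(s)$ with $m\geqslant n_i$. When the opponent answers $z_i$, set $r_{i+1}=((s\con z_i,h),p)$. This makes $z_i$ a term of ${\bf y}_K$, and hence a legal answer to $n_i$.

In the end, the $r_i$ generate a generic filter $K$, and $(n_0,z_0,n_1,z_1,\ldots)$ is a run of $C_{[{\bf y}_K]}$ following $\dot\sigma_K$. Thus $(z_i)\in\A^P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (1), and let $T$ be an $X$-rule for $P$ with $[T]\subseteq\A^P$. For ${\bf y}\in\bb(X)$, let $P$ play $C_{[{\bf y}]}$ by naming the integers provided by $T$ and by choosing the first legal vector, in a fixed enumeration of $E$, that stays in $T$. Give this strategy the value $0$ at all irrelevant sequences. Whether a given vector is in $[{\bf y}]$ depends on finitely many terms of $\bf y$, so the strategy is a continuous function of $\bf y$. This proves (2).

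Assume (2). Shrinking $W$, we may suppose that $F$ is defined on $\bb(W)$. By \cite{fmw}, for each universally Baire set and each poset, there are trees projecting to the set and to its complement whose projections still cover the space after forcing with the poset. Choose such trees $T^1_j$ and $T^0_j$ for the set $\{{\bf y}\del F({\bf y})(j)=1\}$ and the poset $\PP*\dot\HH$, as defined in the universe.

Let $M$ be the transitive collapse of a countable elementary submodel of a suitable $V_\theta$ containing these objects, and let $\overline T{}^i_j$ be the collapsed trees. Take $G$ and $X$ as above and let $\SSS$ be trivial. In $M[G][K]$, define $u\in2^\N$ by letting $u(j)=1$ when ${\bf y}_K$ is in the projection of $\overline T{}^1_j$. Otherwise ${\bf y}_K$ is in the projection of $\overline T{}^0_j$. The inverse of the collapse carries branches of $\overline T{}^i_j$ to branches of $T^i_j$, so $u=F({\bf y}_K)$ for every generic $K$. Choose $r$ deciding which player $u$ codes, and apply Proposition \ref{transfer}.
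\end{proof}

\begin{proof}[Proof of Theorem \ref{solovay}]
Let $N$ be the ground model and work in its extension by $\Col(\om,{<}\kappa)$. We use the following facts from \cite{solovay}. If $b$ is a countable sequence of ordinals, the sets in $N[b]$ of rank less than $\kappa$ are countable, and the universe is a $\Col(\om,{<}\kappa)$-extension of $N[b]$. By homogeneity, a statement with parameters in $N[b]$ is therefore true exactly when it is forced over $N[b]$. Generic extensions of $N[b]$ by posets of rank less than $\kappa$ are again models of this form.

Let $\A\in\bf\Gamma$ and $W$ be given. Enumerating the legal moves turns each $C_Y$ into a game on $\N$ whose payoff is a continuous preimage of $\A$. So every ${\bf y}\in\bb$ is solved by some pair. Let $M=N[b]$ contain $E$, $W$ and the parameter defining $\A$, and take $G$ and $X$ as above.

Pick an $\HH$-generic $K_0$ over $M[G]$ and a pair $(P,\sigma)$ solving ${\bf y}_{K_0}$. By the $\kappa$-chain condition, $\sigma\in M[G][K_0\times K_1]$ for some $K_1$ that is generic over $M[G][K_0]$ for a poset $\SSS=\Col(\om,{<}\delta)$, $\delta<\kappa$. Let $\dot\sigma$ be a name for $\sigma$. Some $r\in K_0\times K_1$ forces the statement ``$\Col(\om,{<}\kappa)$ forces that $(P,\dot\sigma)$ solves the generic sequence'', in which $\A$ is replaced by its definition. By the facts above, $(P,\dot\sigma_K)$ does solve ${\bf y}_K$ for every generic $K\ni r$. Proposition \ref{transfer} now gives \eqref{dich}.
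\end{proof}

\section{Determinacy and Gowers' theorem do not suffice}
Assume that $|\go F|>2$. Call $N\subseteq[\N]^\infty$ {\em thin} if every infinite $H\subseteq\N$ has an infinite subset in which no member of $N$ is almost contained. Singletons are thin and, by diagonalisation, so are countable unions of thin sets.

For ${\bf z}\in\bb$, let $\mu({\bf z})=\{\min\supp z_i\del i\in\N\}$. Let $c_P({\bf z})\in2^\N$ record, for the successive rounds $i$ belonging to $P$, whether the first non-zero coefficient of $z_i$ equals $1$. For $K\subseteq2^\N$, write $K^*=c_{\rm I}^{-1}(K)\cap c_{\rm II}^{-1}(K)$. A subset of $\bb$ is {\em small} if it is contained in some $\mu^{-1}(N)\cup K^*$ with $N$ thin and $K$ Lebesgue null. The small sets form a $\sigma$-ideal containing the singletons.

\begin{lemme}\label{large}
If $T$ is an $X$-rule for $P$, then $[T]\cap\bb$ is not small.
\end{lemme}

\begin{proof}
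Let $X=[{\bf v}]$ and $s\in T$. For all but finitely many $m\in\mu({\bf v})$, there is $z$ with $\min\supp z=m$ and $s\con z\in T$. In a round of the opponent, any non-zero multiple of the corresponding $v_k$ will do. In a round of $P$, infinitely many exceptional $v_k$ would span a subspace violating (i).

We can therefore choose $m_0<m_1<\ldots$ and finite sets $\{\tom\}=T_0\subseteq T_1\subseteq\ldots$ of block sequences in $T$ such that each $s\in T_j$ has an extension $s\con z\in T_{j+1}$ with $\min\supp z=m_j$. In the rounds of the opponent, we include two such extensions, one with first coefficient $1$ and one without. Given a thin $N$ and a null $K$, pick an infinite $x\subseteq\{m_j\del j\in\N\}$ outside $N$, and pick $u\notin K$. Then $T$ has a branch ${\bf z}\in\bb$ with $\mu({\bf z})=x$ along which the opponent's coefficients give $u$. So ${\bf z}\notin\mu^{-1}(N)\cup K^*$.
\end{proof}

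A {\em scheme} on a Polish space $\mathcal Y$ consists of Borel maps $f_i\colon\mathcal Y\to\bb$, $i\in\N$, and a Borel set $\Phi\subseteq\mathcal Y\times\mathcal P(\N)$ that is upward closed in the second variable. For $\D\subseteq\bb$, put
$$
\Phi[\D]=\big\{p\in\mathcal Y\del (p,\{i\del f_i(p)\in\D\})\in\Phi\big\}.
$$
The class ${\bf\Gamma}(\D)$ of all such sets contains $\D$, viewed as a subset of $E^\infty$, and the Borel sets. It is closed under Borel preimages, countable unions and countable intersections.

An {\em approximation} is a pair $(\D_0,\D_1)$ of disjoint small Borel sets. Approximations are extended by enlarging both sets, and $\D$ {\em respects} $(\D_0,\D_1)$ if $\D_1\subseteq\D\subseteq\bb\setminus\D_0$. The interval game in the next proof is modelled on the classical argument that determinacy excludes non-principal ultrafilters on $\N$.

\begin{lemme}\label{det}
Let $\Phi$ be a scheme on $\N^\N$. Every approximation has an extension such that $\Phi[\D]$ is determined for all $\D$ respecting it.
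\end{lemme}

\begin{proof}
Consider the game in which the players alternately produce the terms of $p\in\N^\N$ and accompany them by integers $m_1<m_2<\ldots$, with $m_1>m_0=0$. The player of $m_{k+1}$ {\em claims} the interval $[m_k,m_{k+1})$. Let $J$ be the union of the intervals claimed by I, and let I win if $p\in\Phi[\D^J]$, where
$$
\D^J=\D_1\cup\{{\bf z}\in\bb\setminus\D_0\del\mu({\bf z})\cap J\text{ is infinite}\}.
$$
This game is Borel, so some $P$ has a winning strategy $\tau$ \cite{martin}.

We derive a strategy for $P$ in the game without auxiliary integers. The positions at which $P$ moves are indexed by the finite sequences $t$ of moves of his opponent. Enumerate these with initial segments first. For each non-empty $t$ in turn, accompany its last move by an integer larger than all auxiliary integers used so far in the construction, and let $\tau$ respond. If $J_t$ is the interval that $\tau$ claims at $t$, then the $J_t$ are pairwise disjoint. When the opponent plays $\beta\in\N^\N$, call the outcome $p(\beta)$. In the associated run following $\tau$, player $P$ claims the intervals $J_{\beta\res k}$.

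For $x\in[\N]^\infty$, set $T_x=\{t\del x\cap J_t\neq\tom\}$. If $x$ is almost contained in $H$, then $T_x$ is almost contained in $T_H$. Let $N'$ be the Borel set of $x$ such that no cofinite subset of $T_x$ is a chain or an antichain. By Ramsey's theorem, every infinite set has an infinite subset $H$ for which $T_H$ is finite, a chain or an antichain. So $N'$ is thin.

Let $N_i$ be the set of $x$ such that, for some $\beta$, the set $T_x$ is infinite and almost contained in $\{\beta\res k\del k\in\N\}$, and $x=\mu(f_i(p(\beta)))$. As $\beta$ is recovered from $x$ in a Borel way, $N_i$ is Borel. If one member of $N_i$ is almost contained in another, they have the same $\beta$ and are equal. So $N_i$ is thin: if some $x\in N_i$ is almost contained in $H$, pass to an infinite, co-infinite subset of $x\cap H$.

Put $N=N'\cup\bigcup_iN_i$. If $x=\mu(f_i(p(\beta)))$ meets infinitely many $J_{\beta\res k}$, then $x\in N$. For unless $x\in N'$, a cofinite subset of $T_x$ is a chain, necessarily along $\beta$, whence $x\in N_i$.

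If $P={\rm I}$, add $\mu^{-1}(N)\setminus\D_0$ to $\D_1$. Then $f_i(p(\beta))\in\D^J$ implies $f_i(p(\beta))\in\D$ for every $\D$ respecting the extension, so $p(\beta)\in\Phi[\D]$. If $P={\rm II}$, add $\mu^{-1}(N)\setminus\D_1$ to $\D_0$. An infinite set that is almost disjoint from $J$ meets infinitely many intervals claimed by II. So $f_i(p(\beta))\notin\D^J$ implies $f_i(p(\beta))\notin\D$, and $p(\beta)\notin\Phi[\D]$. In both cases the derived strategy wins.
\end{proof}

\begin{lemme}\label{null}
Let $T$ be a Gowers $X$-rule and let $g_i\colon E^\infty\to2^\N$, $i\in\N$, be Borel. There are $Y\subseteq X$, a Gowers $Y$-rule $T'\subseteq T$ and a null Borel set $K$ containing $g_i({\bf y})$ for all $i$ and all ${\bf y}\in[T']$.
\end{lemme}

\begin{proof}
Enumerate $T$ as $s_0,s_1,\ldots$ with initial segments first. We define decreasing sequences of subspaces $X_j$ and Gowers $X_j$-rules $T^j$, beginning with $X$ and $T$. If $s_j\notin T^j$, nothing changes at step $j$.

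Otherwise, divide the branches of $T^j$ through $s_j$ into finitely many Borel pieces according to the values of $g_i({\bf y})\res j$ for $i\leqslant j$. Apply Theorem \ref{exact} to each piece in turn, with $s=s_j$. Player I cannot avoid every piece, for he could then avoid them all at once by naming the smallest of finitely many tails, whereas II can stay in $T^j$. So II can play into one piece below some $X_{j+1}\subseteq X_j$. Use Lemma \ref{rule} to replace the part of $T^j$ above $s_j$ by a Gowers $X_{j+1}$-rule for this piece. This gives $T^{j+1}\subseteq T^j$. Let $u_{i,j}$ be the value of $g_i({\bf y})\res j$ on the piece.

The immediate successors of $s_j$ are not altered after step $j$. Hence $T'=\bigcap_jT^j$ is a Gowers $Y$-rule for any $Y\subseteq X$ with $Y\subseteq^*X_j$ for all $j$. Each branch passes through infinitely many $s_j$, so we may take
$$
K=\bigcup_i\{u\in2^\N\del u\res j=u_{i,j}\text{ for infinitely many }j\},
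$$
which is null by the Borel--Cantelli lemma.
\end{proof}

\begin{lemme}\label{sr}
Let $\Phi$ be a scheme on $E^\infty$ and let $W$ be given. Every approximation has an extension such that, for some $X\subseteq W$ and all $\D$ respecting it, either II has a strategy in $G_X$ to play in $\Phi[\D]$ or I has a strategy in $F_X$ to avoid $\Phi[\D]$. The same holds with $\compl\,\Phi[\D]$ in place of $\Phi[\D]$.
\end{lemme}

\begin{proof}
Apply Theorem \ref{exact} to the Borel set $\B=\Phi[\bb\setminus\D_0]$, which contains $\Phi[\D]$. If I can avoid $\B$, no extension is needed. Otherwise, Lemmas \ref{rule} and \ref{null}, the latter applied to the maps $c_P\circ f_i$, give $X\subseteq W$, a Gowers $X$-rule $T$ with $[T]\subseteq\B$, and a null Borel set $K$ such that every $f_i$ maps $[T]$ into $K^*$. Add $K^*\setminus\D_0$ to $\D_1$. For ${\bf y}\in[T]$, the relation $f_i({\bf y})\notin\D_0$ now implies $f_i({\bf y})\in\D$, so $[T]\subseteq\Phi[\D]$. For the complement, argue in the same way with $\B=\compl\,\Phi[\D_1]$, and add $K^*\setminus\D_1$ to $\D_0$.
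\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By CH, we can list in type $\om_1$ all schemes on $\N^\N$, all pairs of a scheme on $E^\infty$ and a subspace, all rules for either player, and all points of $\bb$. Build an increasing sequence of approximations, starting from $(\tom,\tom)$ and taking unions at limits. Schemes are handled by Lemma \ref{det} and by both parts of Lemma \ref{sr}. For a rule, Lemma \ref{large} gives a branch in $\bb\setminus(\D_0\cup\D_1)$. We add it to $\D_0$ if the rule is for I, and to $\D_1$ if it is for II. A point of $\bb$ is added to $\D_0$ unless it already lies in $\D_1$.

Let $\A$ be the union of the sets $\D_1$, and let ${\bf\Gamma}={\bf\Gamma}(\A)$. Since $\A$ respects every approximation in the sequence, all $\bf\Gamma$ games on $\N$ are determined. Likewise, all $\bf\Gamma$ subsets of $E^\infty$ and their complements are strategically Ramsey, as an initial segment $s$ can be absorbed into the scheme. But no rule $T$ for a player $P$ has $[T]\subseteq\A^P$, so \eqref{dich} fails for every $X$ by Lemma \ref{rule}.

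Finally, suppose that $V=L$. List the tasks in the order of constructibility and always choose the least witness. Each step asks for a real coding some of the following: a strategy in a countable game, a subspace, a rule, the sequences $u_{i,j}$, a branch, and Borel codes for the sets defined from these. The property required of this real is ${\bf\Pi}^1_1$ in the earlier choices. Here smallness need not be checked, since it follows from the explicit form of $N$ and $K$. The recursion is therefore $\Sigma_1$, in a code for $\go F$, over the hereditarily countable sets. Hence both $\A$ and $\bb\setminus\A$, the union of the sets $\D_0$, are ${\bf\Sigma}^1_2$, and ${\bf\Gamma}\subseteq{\bf\Delta}^1_2$.
\end{proof}

\end{document}
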